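# Persistence of Domains in Ising Spin-Glass Models: Rigorous Results for Temperature-Change Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Gaussian Edwards–Anderson model with heat-bath dynamics in dimension $d\ge2$, we prove that a temperature ($T$) change of finite duration does not erase the domains grown by aging. The change may have either sign and any size. If a well-aged system spends a time $t_2$ at a new temperature, its earlier magnetization profile and replica overlaps can be reconstructed, to any fixed accuracy, from blocks of side $\exp[O(\ln^2t_2)]$. Spin-glass order, if present, retains an amplitude of at least $\exp[-(\ln t_2)^{d/(d-1)+o(1)}]$. Neither result assumes the droplet picture or the absence of temperature chaos. Under the two-state hypothesis of the droplet picture we also prove that, at long waiting times, the $T$-change multiplies the coarse-grained replica-overlap function by a positive constant, leaving the coherence length unchanged.

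KEYWORDS: spin glass, aging, temperature shift, ghost domains, Glauber dynamics

## §1. Introduction

Experiments on aging spin glasses show two opposite responses to a change of temperature. The sample relaxes as if it were young, yet it remembers its past when the original temperature is restored [1, 2]. The fate of the order built up before the change is therefore a central question for the theory of the spin-glass (SG) phase.

In simulations this order is measured by the replica-overlap function

$$G(r,t)=\mathbb E\big[S^{(1)}_0(t)S^{(2)}_0(t)\,S^{(1)}_r(t)S^{(2)}_r(t)\big].\tag{1.1}$$

The two replicas share their couplings and are otherwise independent. The decay length $R(t)$ of $G$ is interpreted as the domain size.

Komori, Yoshino and Takayama [3] simulated $T$-shifts between $T=0.6$ and $0.8$ in the three-dimensional Gaussian model. Their principal finding was that $R(t)$ shows no appreciable decrease at the shift. Their explanation assumes that $R$ is below the overlap length, beyond which the equilibrium states at the two temperatures are expected to be unrelated [4, 5].

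Later work addressed the opposite regime. Yoshino, Lemaître and Bouchaud [6] proposed that the old domains survive there with reduced amplitude, as *ghost domains*. This scenario is supported by scaling arguments, a spherical Mattis model, simulations and experiments [6–8]. Large simulations have since found temperature chaos, rejuvenation and memory in three dimensions [9–11]. To our knowledge, the persistence of domains has not been proved for the Edwards–Anderson model in either regime.

Our purpose is to prove it, for the model of ref. [3] and for all bounded temperature schedules. The results are the following.

i) After sufficiently long aging, the whole domain pattern can be recovered locally from the configuration at the end of the protocol (Theorem 1).

ii) The surviving amplitude of SG order has an explicit lower bound, even after heating above $T_{\rm c}$ (Theorem 2).

iii) If the aged state converges to a single pair of pure states, then $G$ only changes by a constant factor (Theorem 3).

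We do not prove that SG order exists, nor do we derive a growth law or an effective waiting time.

Section 2 describes the physical picture. Section 3 contains the statements and proofs, and §4 discusses their scope.

## §2. Phenomenological Picture

This section is heuristic and is not used in the proofs.

### 2.1 $T$-shift beyond the overlap length

In the droplet theory [5], a system aged for a time $t_{\rm w}$ at $T_1$ consists of domains of a pure state $\Gamma$ and its spin reverse $\bar\Gamma$. A shift to $T_2$ starts a rearrangement on short scales. According to refs. [6, 7], this weakens the projection on $\Gamma$ but preserves the large-scale pattern of its sign. One then expects

$$G(r,t_{\rm w}+t_2)\simeq\rho^2\,G(r,t_{\rm w})\tag{2.1}$$

at large distances, where $\rho>0$ does not depend on $r$.

### 2.2 Slow clusters as a record

A bond with $|J|\ge M$ freezes its two spins for a time of order $e^{2M/T}$, and such bonds have density about $e^{-M^2/2}$. A sparse set of spins therefore survives any given protocol. The same rare regions are responsible for slow relaxation in the Griffiths phase [12, 13].

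It is less clear that these spins record the state of all the others. Revealing a sparse *independently chosen* set of spins is known to remove long-range conditional correlations [14]. Slow clusters, however, are selected by the same disorder that determines the state. Nor can one insert a cluster into an aged sample, since this would alter its whole history. We overcome this difficulty by an entropy inequality (Lemma 2).

A second difficulty is that the fraction of slow clusters that do flip is much larger than their density. The reconstruction must therefore tolerate errors.

## §3. Results of the Analysis

### 3.1 Model and method

We consider spins $S_x=\pm1$ on $\mathbb Z^d$, $d\ge2$, with energy $-\sum_{e=xy}J_eS_xS_y$ and independent standard Gaussian nearest-neighbor couplings. Each spin is updated at rate one. It takes the value $+1$ with probability $(1+e^{-2h_x/T})^{-1}$, where $h_x$ is its local field. The initial spins are independent and uniform.

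Up to time $t_{\rm w}$ the temperature is $T_1=1/\beta\in(0,\infty)$. During the next $t_2$ units of time it follows a prescribed schedule $T(u)>0$. We say that this protocol has *level* $b$ if

$$b\ge\max\{1,\sup_uT(u)\},\qquad\int_0^{t_2}e^{-b/T(u)}du\le1.\tag{3.1}$$

A $T$-shift to $T_2$ has level $\max\{1,T_2,T_2\ln t_2\}$. For $\kappa\ge1$, eq. (3.1) implies

$$\int_0^{t_2}e^{-2\kappa b/T(u)}du\le e^{1-2\kappa}.\tag{3.2}$$

The rates are bounded. Hence the evolution of finitely many spins over a fixed time is approximated by the dynamics in a large box, uniformly in $J$ and in the initial configuration [15]. We call this property *locality*.

We write $\|\cdot\|$ for total variation distance and $D(\cdot\|\cdot)$ for relative entropy. Gibbs distributions are at $T_1$ unless stated otherwise.

For an integer $\ell$ put

$$W=\{0,\dots,\ell-1\}^d,\qquad\Lambda=\{1,\dots,\ell-1\}^d,\qquad\bar\Lambda=\{0,\dots,\ell\}^d.$$

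If $k$ divides $\ell$, the grid $\mathcal G_k$ consists of the sites of $\bar\Lambda$ with some coordinate divisible by $k$. The components of $\bar\Lambda\setminus\mathcal G_k$ are the *$k$-blocks*. Let $m_x^k(\sigma)$ be the Gibbs magnetization at $x$ when the spins on $\mathcal G_k$ are fixed to their values in $\sigma$. A random configuration on $\bar\Lambda$ is *locally Gibbs* if it has the Gibbs distribution in $\Lambda$, given $J$ and its values on $\mathcal G_\ell$.

The window overlap and the coarse-grained form of eq. (1.1) are

$$Q_W(t)=\ell^{-d}\sum_{x\in W}S_x^{(1)}(t)S_x^{(2)}(t),$$

$$G_\ell(r,t)=\mathbb E[Q_W(t)Q_{W+r}(t)]=\ell^{-2d}\sum_{x,y\in W}G(r+y-x,t).\tag{3.3}$$

### 3.2 Local equilibrium of the aged state

On the torus of side $n$, let $\mu_t$ be the law of the isothermal process given $J$, and let $\pi$ be the Gibbs measure. Put

$$\delta_n(t)=n^{-d}\,\mathbb E D(\mu_t\|\pi),\qquad\delta(t)=\liminf_{j\to\infty}\delta_{j!}(t).$$

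Thus $T_1\delta(t)$ is the excess free energy per spin. The next lemma is a quantitative form of Holley's free-energy argument [16].

**Lemma 1.**
(a) For $t\ge2$, $\delta(t)\le C(\ln t)^{-1/d}$, with $C=C(d,T_1)$.
(b) On $\mathbb Z^d$, $S(t_{\rm w})$ can be coupled to a locally Gibbs configuration $\sigma$ so that they differ on $\bar\Lambda$ with probability at most $(\ell^d\delta(t_{\rm w}))^{1/2}$.

*Proof.* (a) For a set $B$, let $D_B$ be the $\mu_t$-averaged relative entropy between the conditional laws of $\mu_t$ and $\pi$ in $B$, given the other spins. Updating $x$ lowers $D(\mu_t\|\pi)$ by $D_{\{x\}}$. By convexity,

$$-\frac{d}{dt}D(\mu_t\|\pi)\ge\sum_xD_{\{x\}}.$$

Tile the torus by cubes $B$ of side $a$. The entropy of $\mu_t$ is at least the sum of the conditional entropies of the cubes. Cutting the bonds between cubes in the energy and in the partition functions therefore gives

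$$D(\mu_t\|\pi)\le\sum_BD_B+4\beta\sum_{e\ {\rm cut}}|J_e|.$$

Let $V_B$ be the sum of $|J_e|$ over the bonds meeting $B$. Then

$$D_B\le e^{2\beta V_B}\sum_{x\in B}D_{\{x\}},\qquad D_B\le a^d\ln2+2\beta V_B.$$

The first bound is tensorization of entropy for the uniform measure, transferred by the Holley–Stroock perturbation argument [17]. We use it when $V_B\le3da^d$. The opposite event has probability $O(a^{-d})$ by Chebyshev's inequality. On that event the second bound contributes $O(a^{d/2})$ per cube in expectation, by the Cauchy–Schwarz inequality.

Integrating in time and using that $\delta_n$ decreases, we obtain

$$\delta_n(t)\le C/a+e^{6d\beta a^d}\delta_n(0)/t,\qquad\delta_n(0)\le2d\beta.$$

Take $a=\lfloor(\ln t/(12d\beta))^{1/d}\rfloor$. If this vanishes, use $\delta\le2d\beta$.

(b) Place a grid of spacing $\ell$ on the torus. Given the grid spins, $\pi$ is a product over blocks. By the chain rule and convexity, $D(\mu_t\|\pi)$ is at least the sum over blocks of the relative entropy between the marginal of $\mu_t$ on the closed block and that marginal with its interior resampled. Translation invariance bounds the expectation of each term by $\ell^d\delta_n(t)$. Apply Pinsker's inequality, let $n\to\infty$ using locality, and take a maximal coupling given $J$. ∎

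### 3.3 Rare clusters and typical sites

Fix a finite set $H\ni0$ and a set $F$ of bonds inside $H$. Let $F^*$ be the set of the other bonds meeting $H$. We denote translates by $H_x,F_x,F_x^*$ and put

$$\Sigma_x=\sum_{e\in F_x^*}|J_e|.$$

Suppose that $k$ divides $L$ and $L$ divides $\ell$. Let $X$ be a set of sites $x$ for which $H_x$ lies in a $k$-block, and define

$${\rm av}(Z)=\ell^{-d}\sum_{x\in X}\mathbb EZ_x,\qquad\vartheta=\frac{k^d|\mathcal G_L|}{\ell^d}\le\frac{d2^dk^d}{L}.$$

For $x\in X$, let $w_x^k(\sigma)$ be the Gibbs marginal on $H_x$ given $\sigma$ on $\mathcal G_k$.

The following lemma shows that rare coupling patterns sample the same environments as typical sites. This holds even when the boundary conditions depend arbitrarily on the disorder. The joint law of disorder and spins, and the fact that boundary conditions affect its entropy only at surface order, are studied in refs. [18, 19].

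**Lemma 2.** Let $\tau,\tau'$ be random configurations on $\mathcal G_L$, with any dependence on $J$. Given $(J,\tau,\tau')$, let $\sigma,\sigma'$ be independent Gibbs samples extending them. For each $x\in X$, let $U_x\in[0,1]$, and let $\mathcal D_x\subset\mathbb R^{F_x}$ have Gaussian measure at least $p$. Assume that:

- $U_x$ and $\mathcal D_x$ are determined by $\sigma,\sigma'$ on $\mathcal G_k$ and by the couplings that meet the $k$-block of $x$, excluding those of $F_x$;
- $U_x=0$ when $\Sigma_x>A$.

Then, with $I_x=\mathbf 1\{J_{F_x}\in\mathcal D_x\}$,

$${\rm av}(UI)\ge\tfrac12e^{-8\beta A}\,p\;{\rm av}(U)-2\vartheta.\tag{3.4}$$

*Proof.* Let $\mathbb P_0$ be the law of the same construction when $\tau,\tau'$ are uniform and independent of each other and of $J$. The actual law satisfies $\mathbb P\le4^{|\mathcal G_L|}\mathbb P_0$.

Under $\mathbb P_0$, condition on $\sigma,\sigma'$ on $\mathcal G_k$ and on all couplings outside $F_x$. The conditional density of $J_{F_x}$ with respect to the Gaussian law is proportional to the product of the Gibbs probabilities of the two grid configurations.

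Setting the couplings of $F_x^*$ to zero changes each of these probabilities by a factor between $e^{-2\beta\Sigma_x}$ and $e^{2\beta\Sigma_x}$. It also makes them independent of $J_{F_x}$. The conditional density is thus at least $e^{-8\beta\Sigma_x}$.

Put $p_1=e^{-8\beta A}p$ and $Z_x=p_1U_x/2-U_xI_x$. If $U_x>0$, the conditional probability of $I_x=1$ is at least $p_1$. Since $1-e^{-U}\ge U/2$ on $[0,1]$, the conditional expectation of $e^{Z_x}$ is at most one.

Now restrict $x$ to one residue class modulo $k$. Distinct sites then lie in distinct blocks, so $Z_y$ is fixed by the conditioning at $x$ for every $y\ne x$. Removing one factor at a time gives $\mathbb E_0\exp\sum_xZ_x\le1$. By Jensen's inequality,

$$\mathbb E\sum_xZ_x\le|\mathcal G_L|\ln4.$$

Summing over the $k^d$ classes proves eq. (3.4). ∎

### 3.4 SG coherence length — recovery of the domain pattern

**Theorem 1.** Fix $d\ge2$, $T_1$ and $\epsilon>0$. There is a constant $K$ such that, for each $b\ge1$, the following holds for some $\ell\le e^{Kb^2}$.

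Suppose that $\delta(t_{\rm w})\le e^{-Kb^2}$. For every protocol of level $b$ there are functions $\hat S_x\in[-1,1]$, $x\in W$, of the couplings meeting $\Lambda$ and of the spins in $\Lambda$ at time $t_{\rm w}+t_2$, with these properties.

(a) For some divisor $k$ of $\ell$ with $1/\epsilon\le k\le\epsilon\ell$,

$$\mathbb E\,\ell^{-d}\sum_{x\in W}\big|\hat S_x-m_x^k(S(t_{\rm w}))\big|\le\epsilon.$$

(b) The overlap $\hat Q_W=\ell^{-d}\sum_x\hat S_x^{(1)}\hat S_x^{(2)}$ satisfies $\mathbb E|\hat Q_W-Q_W(t_{\rm w})|\le\epsilon$.

(c) For every $r\in\mathbb Z^d$,

$$\big|\mathbb E[\hat Q_W\hat Q_{W+r}]-G_\ell(r,t_{\rm w})\big|\le2\epsilon.\tag{3.5}$$

By Lemma 1(a), the hypothesis holds for all sufficiently large $t_{\rm w}$. Neither $K$ nor $\ell$ depends on $t_{\rm w}$. Equation (3.5) thus reproduces the earlier correlations at all distances, however large the domains are.

*Proof.* It suffices to obtain (a) and (b) with a numerical multiple of $\epsilon$ on the right, for $\epsilon<1/2$. Part (c) follows from (b) by translation invariance. Set

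$$A=\frac{12d}{\epsilon},\qquad c_1=2^{-6}e^{-2\beta(A+2)},\qquad\eta=\frac{\epsilon\,e^{-8\beta A}}{384/c_1+4}.$$

**1) The cells.** Let $H$ be a $2\times3$ rectangle of sites, and let $F$ be the six bonds of its perimeter. By Markov's inequality, $\mathbb P(\Sigma_x>A)\le\epsilon$.

A *design* is specified by cutting two bonds of this cycle, leaving two arcs of at least two sites each, and assigning signs to the four remaining bonds. There are $9\cdot16=144$ designs. A design is *realized* if the cut bonds have $|J|\le1$, and the four remaining *strong* bonds have the assigned signs and $|J|\ge M$. Here $M=A+1+\kappa b$, with $\kappa$ chosen below. Each design has probability

$$p=\mathbb P(J\ge M)^4\,\mathbb P(|J|\le1)^2.$$

We call $x$ a *cell*, and put $\chi_x=1$, if $\Sigma_x\le A$ and some design is realized at $x$. Otherwise $\chi_x=0$.

In a cell, the Gibbs probability that a given strong bond is unsatisfied is at most $e^{-2\beta\kappa b}$. Indeed, reversing the part of its arc on one side of it lowers the energy by at least $2(M-1-A)$.

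If all four strong bonds are satisfied, each spin of $H_x$ feels a field of at least $\kappa b$ in its own direction. By eq. (3.2), the probability that any of them flips during the protocol is at most $6e^{1-2\kappa}$. We fix $\kappa\ge1$, independently of $b$, so that

$$144\,(4e^{-2\beta\kappa}+6e^{1-2\kappa})\le\eta/2.$$

**2) The scales.** Put

$$k_0=\lceil(d+3)/\epsilon\rceil,\qquad k_{j+1}=k_j^d\,\lceil d2^d(\eta p)^{-2}\rceil,\qquad N=\lceil(580/\eta)^2\rceil,$$

and let $\ell=k_N$. Since $\ln(1/p)=O(b^2)$ and $N$ does not depend on $b$, we have $\ell\le e^{Kb^2}$.

Let $X$ consist of the sites $x$ for which $H_x$ lies in a $k_0$-block. It omits at most a fraction $\epsilon$ of $W$.

Take $\sigma$ from Lemma 1(b). After increasing $K$, the coupling fails with probability at most $\eta p/2$. Let $Y$ be the restriction of $S(t_{\rm w}+t_2)$ to $\Lambda$. Step 1 gives

$${\rm av}\big(\chi_x\mathbf 1\{Y\ne\sigma\text{ on }H_x\}\big)\le\eta p.\tag{3.6}$$

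In Steps 2–4, $J$ stands for the couplings meeting $\Lambda$.

Given $J$, the sequence $w_x^{k_j}(\sigma)$ is a backward martingale in the Euclidean unit ball of $\mathbb R^{64}$. Its increments are orthogonal. The weight $g_x=1+\chi_x/p$ depends only on $J$ and has mean at most $145$. Hence for some $j<N$,

$${\rm av}\big(g\,|w^{k_j}-w^{k_{j+1}}|_2^2\big)\le145/N.$$

Put $k=k_j$ and $L=k_{j+1}$. Since $\|\cdot\|\le4|\cdot|_2$, the Cauchy–Schwarz inequality yields

$${\rm av}\big((1+\chi/p)\,\|w^k(\sigma)-w^L(\sigma)\|\big)\le\eta.\tag{3.7}$$

By construction we also have $\vartheta\le(\eta p)^2$ and $1/\epsilon\le k\le\epsilon\ell$.

**3) Agreement on the cells.** Let $\sigma'$ be a conditionally independent copy of $\sigma$ given $(J,Y)$. Let $\tau,\tau'$ be the restrictions of $\sigma,\sigma'$ to $\mathcal G_L$. Let $u_x,u_x'$ be the laws of $\sigma,\sigma'$ on $H_x$ given $(J,\tau,\tau')$. Both configurations satisfy eq. (3.6), so

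$${\rm av}(\chi\|u-u'\|)\le2\eta p.$$

To compare $u_x$ with $w_x^L(\sigma)$, let $z_x$ be the law of $\sigma$ on $H_x$ given $J$, $\tau'$ and $\sigma$ on $\mathcal G_k$.

Given only $J$ and $\sigma$ on $\mathcal G_k$, the $k$-blocks of $\sigma$ are independent. The sum of their conditional mutual informations with $\tau'$ is therefore at most the entropy of $\tau'$, which is at most $|\mathcal G_L|\ln2$. Pinsker's inequality gives

$${\rm av}\|z-w^k(\sigma)\|\le\sqrt\vartheta\le\eta p.$$

Now $u_x=\mathbb E[z_x|J,\tau,\tau']$, while $w_x^L(\sigma)$ is a function of $(J,\tau)$. Jensen's inequality and eq. (3.7) give ${\rm av}(\chi\|u-w^L(\sigma)\|)\le2\eta p$. The same holds for $\sigma'$, and so

$${\rm av}\big(\chi\|w^L(\sigma)-w^L(\sigma')\|\big)\le6\eta p.\tag{3.8}$$

Given $(J,\tau,\tau')$, draw independent Gibbs samples $\tilde\sigma,\tilde\sigma'$ extending $\tau,\tau'$. Each has the same joint law with $J$ as $\sigma$, so each satisfies eq. (3.7). Writing $w_x=w_x^k(\tilde\sigma)$ and $w_x'=w_x^k(\tilde\sigma')$, we obtain

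$${\rm av}(\chi\|w-w'\|)\le8\eta p.\tag{3.9}$$

**4) Agreement at typical sites.** For $\xi\in\{\pm1\}^{H_x}$ put $\phi(\xi)=\ln[w_x(\xi)/w_x'(\xi)]$. Define

$$\Delta_x=\max_{\xi,\mathcal A}|\phi(\xi)-\phi(\xi^{\mathcal A})|,\qquad U_x=\mathbf 1\{\Sigma_x\le A\}\min\{1,12\Delta_x\}.$$

Here $\mathcal A$ runs over arcs of two or three sites, and $\xi^{\mathcal A}$ is $\xi$ reversed on $\mathcal A$. The Boltzmann factor of $F_x$ is common to $w_x$ and $w_x'$, so differences of $\phi$ do not depend on $J_{F_x}$.

Any single spin can be reversed by reversing an arc of three sites and then an arc of two. The oscillation of $\phi$ is therefore at most $12\Delta_x$. Since $w_x,w_x'$ are probability vectors, $w_x\ge e^{-12\Delta_x}w_x'$. It follows that

$$\|w_x-w_x'\|\le U_x+\mathbf 1\{\Sigma_x>A\}.\tag{3.10}$$

Choose a maximizing pair $(\xi,\mathcal A)$ by a fixed rule. Let $\mathcal D_x$ be the design whose arcs are $\mathcal A$ and its complement, with signs satisfied by $\xi$.

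Suppose this design is realized and $\Sigma_x\le A$. Then $\xi$ and $\xi^{\mathcal A}$ both satisfy all the strong bonds, so each has probability at least $c_1$ under both $w_x$ and $w_x'$. Hence $\Delta_x\le2\|w_x-w_x'\|/c_1$, and

$$U_xI_x\le(24/c_1)\,\chi_x\|w_x-w_x'\|.$$

Lemma 2 and eq. (3.9) now give

$${\rm av}(U)\le e^{8\beta A}(384/c_1+4)\,\eta=\epsilon.$$

Together with eqs. (3.10) and (3.7), this yields

$${\rm av}\|w^L(\sigma)-w^L(\sigma')\|\le2\epsilon+2\eta\le4\epsilon.\tag{3.11}$$

**5) The reconstruction.** Define $\hat S_x$ as the conditional expectation of $m_x^L(\sigma)$ given $Y$ and the couplings meeting $\Lambda$. Put $\hat S_x=0$ for $x\notin X$.

Jensen's inequality and eq. (3.11) give ${\rm av}|\hat S-m^L(\sigma)|\le8\epsilon$. Equation (3.7) replaces $m^L$ by $m^k$ at a cost of $2\epsilon$. The sites outside $X$ and the failure of the coupling cost at most $\epsilon$ each. This proves (a).

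For (b), perform the coupling of Lemma 1(b) independently in the two replicas, given all the couplings. Let $f\in[-1,1]^W$ be independent of $\sigma$ given all the couplings. Conditionally on the couplings, on $f$ and on the spins of $\mathcal G_k$, the sum $\sum_xf_x(\sigma_x-m_x^k(\sigma))$ consists of $(\ell/k)^d$ independent centered terms. Each has variance at most $k^{2d}$. With (a), this gives

$$\mathbb E\Big|\ell^{-d}\sum_{x\in W}f_x\big(S_x(t_{\rm w})-\hat S_x\big)\Big|\le(k/\ell)^{d/2}+O(\epsilon)=O(\epsilon).$$

Apply this to replica 1 with $f=S^{(2)}(t_{\rm w})$, and to replica 2 with $f=\hat S^{(1)}$. Adding the two estimates proves (b). ∎

### 3.5 Amplitude of ghost domains

We next ask how much order remains in the spins themselves. Let $\nu_J$ be any translation-covariant Gibbs state at $T_1$. By Lemma 1, every limit point of the joint law of $(J,S(t_{\rm w}))$ defines such a state.

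Let $\mathcal T$ be the tail σ-field of the spins. Conditioning on it selects a pure state [20]. Let $\mathsf P$ be the transition operator of the protocol, and put

$$m_x=\nu_J(S_x|\mathcal T),\qquad\tilde m_x=\nu_J(\mathsf PS_x|\mathcal T),\qquad q_{\rm EA}=\mathbb Em_0^2,\qquad q_{\rm gh}=\mathbb E\tilde m_0^2.$$

Thus $q_{\rm gh}$ is the mean overlap, after the protocol, of two replicas started independently in the same pure state.

**Theorem 2.** Suppose that $q_{\rm EA}>0$. Every protocol of level $b$ satisfies

$$q_{\rm gh}\ge e^{-Kb^2},\qquad K=K(d,T_1,q_{\rm EA}).\tag{3.12}$$

For a $T$-shift to any $T_2\in(0,\infty)$ and all large $t_2$,

$$q_{\rm gh}\ge\exp\Big[-K'(\ln t_2)^{\frac d{d-1}}(\ln\ln t_2)^{\frac{d-2}{d-1}}\Big],\tag{3.13}$$

where $K'$ depends also on $T_2$.

*Proof.* Put $q=q_{\rm EA}$ and $\eta=q/100$. Let $H$ be a dimer or a cube, and let $F$ consist of all the bonds inside it. Let $\mathcal E_x$ be the event that $\Sigma_x\le A$ and $|J_e|\le h$ on $F_x^*$.

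In this proof, $x$ is a *cell of pattern* $\xi$ if $\mathcal E_x$ holds and $J_{yz}\xi_y\xi_z\ge M$ on $F_x$. We shall choose $H,A,h,M$ so that the following conditions hold.

- (C1) $\mathbb P(\mathcal E_x^c)\le q/4$.
- (C2) For every boundary condition, a cell is in one of the configurations $\pm\xi$ with Gibbs probability at least $1-\eta$.
- (C3) A cell that starts the protocol in $\xi$ or $-\xi$ ends in the same configuration with probability at least $1-\eta$, whatever the other initial spins.

**1) Consequence of (C1)–(C3).** Draw $\sigma$ from $\nu_J$. We use Lemma 2 with $L=\ell$ and $p=\mathbb P(J\ge M)^{|F|}$, ignoring the second sample. Let $X$ contain all $x$ for which $H_x$ lies in a $k$-block, and write $w=w_x^k(\sigma)$.

The ratios $w(\xi)/w(-\xi)$ do not depend on $J_{F_x}$. Let $U_x$ be the indicator that $\mathcal E_x$ holds and

$$\max_\xi\ln\frac{w(\xi)}{w(-\xi)}\ge\frac q2.$$

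Let $\mathcal D_x$ be the set of couplings with $J_{yz}\xi_y\xi_z\ge M$ on $F_x$, for a maximizing $\xi$.

By Jensen's inequality $\mathbb E(m_x^k)^2\ge q$, so $|m_x^k|\ge q/2$ with probability at least $3q/4$. In that case the displayed inequality holds, since otherwise $|m_x^k|\le\tanh(q/4)$. By (C1), $\mathbb EU_x\ge q/2$.

If $U_xI_x=1$, then $x$ is a cell, and (C2) gives

$$|m_x^k|\ge(1-\eta)\tanh(q/4)-\eta\ge0.18\,q.$$

Let $\ell\to\infty$ in eq. (3.4), and then $k\to\infty$. All but a vanishing fraction of the sites are then far from the grid. For these, backward martingale convergence gives $\mathbb E|m_x^k-m_x|\to0$. By stationarity,

$$\mathbb P(0\text{ is a cell},\ |m_0|\ge q/6)\ge\tfrac14e^{-8\beta A}pq.$$

On a cell, (C2) and (C3) imply $|\tilde m_0-m_0|\le4\eta$. Hence $|\tilde m_0|\ge q/8$ on this event, and

$$q_{\rm gh}\ge q^3e^{-8\beta A}p/256.\tag{3.14}$$

**2) General protocols.** Take a dimer, with $A=h=16d/q$ and $M=A+\kappa b$. Markov's inequality gives (C1). As in Step 1 of Theorem 1, (C2) and (C3) hold for a large $\kappa$ independent of $b$. Equation (3.14) gives eq. (3.12).

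**3) $T$-shifts.** Take a cube of side $a$, with

$$A=16da^{d-1}/q,\qquad h=\ln a,\qquad M=\kappa\ln a,\qquad\kappa=\max\{8d+4,(d+2)T_1,(d+2)T_2\}.$$

For large $a$, (C1) follows from Markov's inequality and the Gaussian tail. By a gauge transformation we may assume $\xi\equiv+1$.

For $V\subset H$ with $|V|\le a^d/2$, let $n(V)$ count the bonds of $F$ with exactly one end in $V$. Join each site of $V$ to each site of $H\setminus V$ by changing the coordinates in order. A bond is used by at most $a^{d+1}$ of these paths. Therefore

$$n(V)\ge|V|/(2a).$$

Each bond of $F^*$ sits at an end of an axis-parallel line of $H$. A line with an end in $V$ either contains a bond counted by $n(V)$ or lies entirely in $V$. There are at most $d|V|/a\le2d\,n(V)$ lines of the second kind. Thus at most $(4d+2)n(V)$ bonds of $F^*$ meet $V$.

It follows that reversing $V$, starting from $\pm\xi$, costs an energy of at least $Mn(V)$ for any outside spins. At most $2|F|^n$ sets have $n(V)=n$. Moreover, $|F|e^{-M/T}\le1/a$ for $T=T_1,T_2$ and $a\ge d$. At either temperature, the total weight of the excitations with $n(V)\ge n$, relative to the unexcited configuration, is therefore at most

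$$4a^{-n}.\tag{3.15}$$

With $n=1$ this proves (C2).

For (C3), it suffices by symmetry to start from $\xi$. The couplings inside $H$ are ferromagnetic. The true process in $H$ therefore dominates the heat-bath process in which each $e\in F^*$ exerts the constant field $-|J_e|$. Let $V$ denote the set of minus spins of this comparison process.

Restrict the comparison process to $|V|\le v:=\lfloor a^d/2\rfloor$ by suppressing the flips that leave this set. The restriction has no effect until $|V|=v$ is reached. The restricted chain is reversible for the conditioned Gibbs measure $\pi_*$ at $T_2$. Equation (3.15) gives, for large $a$,

$$\pi_*(V\ne\emptyset)\le4/a\le1/2,\qquad\pi_*(|V|=v)\le4a^{-a^{d-1}/6}.$$

The initial state $V=\emptyset$ thus has density at most $2$ relative to $\pi_*$. The total update rate is $a^d$. Hence the probability of reaching $|V|=v$, or of ending with $V\ne\emptyset$, is at most

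$$8/a+8(1+a^dt_2)\,a^{-a^{d-1}/6}.$$

This is below $\eta$ if $a$ is large and $a^{d-1}\ln a\ge12\ln t_2$, which proves (C3). Take the least $a$ satisfying the last inequality. Since $\ln(1/p)=O(a^d\ln^2a)$ and $A=O(a^{d-1})$, eq. (3.14) gives eq. (3.13). ∎

### 3.6 Replica-overlap function

We now derive eq. (2.1) from the two-state hypothesis of the droplet picture, in the following form.

**(H)** As $t_{\rm w}\to\infty$, the law of $S(t_{\rm w})$ given $J$ converges locally, in probability, to $\nu_J=\frac12(\Gamma_J+\bar\Gamma_J)$. Here $\Gamma_J$ is a pure Gibbs state, $\bar\Gamma_J$ is its spin reverse, and $q_{\rm EA}>0$.

Nothing is assumed about the states at other temperatures.

**Theorem 3.** Assume (H), fix a protocol, and put $\rho=q_{\rm gh}/q_{\rm EA}$, which is positive by Theorem 2. Then

$$\lim_{\ell\to\infty}\ \limsup_{t_{\rm w}\to\infty}\ \sup_r\big|G_\ell(r,t_{\rm w}+t_2)-\rho^2G_\ell(r,t_{\rm w})\big|=0.\tag{3.16}$$

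*Proof.* By translation invariance, the supremum is at most

$$(1+\rho)\,\mathbb E|Q_W(t_{\rm w}+t_2)-\rho\,Q_W(t_{\rm w})|.$$

By (H) and locality, as $t_{\rm w}\to\infty$ we may draw the two replicas at time $t_{\rm w}$ independently from $\nu_J$. Put $\varsigma=1$ if they select the same pure state, and $\varsigma=-1$ otherwise.

Given $J$ and the selected states, the means of the earlier and later overlaps are

$$\varsigma\,\ell^{-d}\sum_{x\in W}m_x^2,\qquad\varsigma\,\ell^{-d}\sum_{x\in W}\tilde m_x^2.$$

Under (H), $m_x^2$ and $\tilde m_x^2$ are stationary functions of the independent couplings. By the ergodic theorem, the two means converge to $\varsigma q_{\rm EA}$ and $\varsigma q_{\rm gh}$.

Each conditional variance is at most $2\ell^{-2d}\sum_{x,y\in W}|{\rm Cov}(S_x,S_y)|$, with the covariance taken in one replica at the corresponding time. In a pure state, covariances of local observables vanish at large separation [20]. By locality this remains true after the protocol. Stationarity and dominated convergence show that the expected variances tend to zero.

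Thus $Q_W(t_{\rm w}+t_2)-\rho\,Q_W(t_{\rm w})\to0$ in $L^1$ as $\ell\to\infty$. ∎

The supremum in eq. (3.16) includes distances of order $R(t_{\rm w})$. If $G_\ell$ has a scaling form in $r/R$, the normalized scaling function is therefore the same before and after the protocol, with the same $R$.

Theorems 1 and 3 have additive errors, so they do not resolve correlations of very small amplitude. For those there is a cruder bound, which needs no hypothesis.

**Proposition 4.** For a $T$-shift to any $T_2$, and for all $r$, $t_{\rm w}$ and $t_2$,

$$\max_{t_2\le u\le t_2+1}G(r,t_{\rm w}+u)\ge4\big[G(r,t_{\rm w})/4\big]^{\exp[C(1+t_2)]},\qquad C=C(d).$$

*Proof.* Let $\mathcal L$ be the generator at $T_2$. It maps a function of $j$ spins to a sum of $j$ functions. Each depends on at most $j+2d$ spins and has at most twice the supremum norm. Hence $|\mathcal L^n(S_0S_r)|\le(4d)^nn!$.

Given $J$, the expectation of $S_0S_r$ at time $t_{\rm w}+u$ therefore extends analytically to the $1/(8d)$-neighborhood of $[0,\infty)$, with modulus at most $2$. Its squared disorder average $G(r,t_{\rm w}+u)$ is analytic there, with modulus at most $4$.

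By a Harnack chain, the harmonic measure of $[t_2,t_2+1]$ seen from $u=0$ is at least $e^{-C(1+t_2)}$. The two-constants theorem gives the claim. ∎

## §4. Discussions

The persistence of domains observed in ref. [3] does not depend on the domains being smaller than the overlap length. It holds for $T$-shifts, $T$-cycles and continuous changes alike, including heating into the paramagnetic phase. Temperature chaos may weaken the old pattern, but it cannot remove it in a fixed time. Theorem 3 establishes, under (H) and at long waiting times, the separation between amplitude and pattern on which the ghost-domain scenario [6, 7] rests. Theorems 1 and 2 hold for any number of pure states.

The duration of the protocol in Theorem 1 may grow with the waiting time. The condition is $Kb^2\le\ln[1/\delta(t_{\rm w})]$. If one accepts the droplet estimate that $\delta$ decays as a power of $R$, this becomes $T_2\ln t_2\le c\sqrt{\ln R}$ for a $T$-shift.

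In three dimensions, eq. (3.13) gives $q_{\rm gh}\ge\exp[-(\ln t_2)^{3/2+o(1)}]$. The exponent $d/(d-1)$ is that of Griffiths relaxation [12]. For bounded couplings at high temperature, an upper bound with this exponent is known for the averaged autocorrelation function [13]. We therefore expect the exponent to be optimal among bounds valid for all $T_2$, but we have not proved this. For $T_2<T_{\rm c}$, scaling arguments predict a much larger amplitude [7].

The results have several limitations.

- The constants are far too large for comparison with simulations, and the exponent $2$ in Theorem 1 is probably not optimal for $d\ge3$.
- The functions $\hat S_x$ show that the information survives. We do not show that the dynamics retrieves it on returning to $T_1$.
- Theorems 1–3 are informative only if $T_1$ lies in an SG phase. We know of no proof of such a phase at fixed $d$; see ref. [21] for recent results as $d\to\infty$.
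- Hypothesis (H) is disputed, and it enters only Theorem 3.
- Our time window is much shorter than the effective waiting time of ref. [3]. The crossover to isothermal aging at $T_2$ remains a numerical finding.
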